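# Partitions into $k$th powers, uniformly in $k$: the range of Wright's expansion and the onset of log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p^k(n)$ count the partitions of $n$ into $k$th powers. We prove that Wright's asymptotic formula holds uniformly in $k$ when $n^{1/(k+1)}/k\to\infty$, that this range is best possible, and we determine the transition at its boundary. We also find the exact growth rate of the index from which $p^k(n)$ is convex, or log-concave. It is $(\mu+o(1))^k$ with $\mu=20790^{1/4}=12.0078\ldots$

## 1. Introduction

Write $e(x)=e^{2\pi ix}$, $p(n)=p^k(n)$ and $G(q)=\sum p(n)q^n=\prod_{m\ge1}(1-q^{m^k})^{-1}$. Put
$$c_k=\tfrac1k\Gamma(1+\tfrac1k)\zeta(1+\tfrac1k),\qquad h_k=\tfrac12\zeta(-k).$$
Then $c_k\asymp1$ and $|h_k|\le k!$. For $n>-h_k$ set
$$M=\Big(\frac{n+h_k}{c_k}\Big)^{1/(k+1)},\quad U=c_kM,\quad \mathcal M_k(n)=\frac{Ue^{(k+1)U}}{(2\pi)^{(k+1)/2}(1+1/k)^{1/2}(n+h_k)^{3/2}}.\tag{1}$$

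### Known results

Extending a formula stated by Hardy and Ramanujan, Wright [W] proved that for **fixed** $k$,
$$p(n)=\mathcal M_k(n)\Big(1+\sum_{r=1}^{R-1}\frac{\mathcal Q_r(k)}{(kU)^r}+O_{k,R}(M^{-R})\Big).\tag{2}$$
Simpler proofs are due to Vaughan [V] for $k=2$, Gafni [G], Tenenbaum, Wu and Li [TWL], and O'Sullivan [O], who also derives explicit formulas for $\mathcal Q_r(k)$. The leading term is reproved in [H].

Proving conjectures of Ulas [U] in a stronger form, O'Sullivan [O, Theorem 1.3] showed that for each $k$ and all sufficiently large $n$,
$$2p(n)<\big(p(n+1)+p(n-1)\big)(1-n^{-2}),\tag{3}$$
$$p(n)^2>p(n+1)p(n-1)(1+n^{-2}).\tag{4}$$
Benfield, Paul and Roy [BPR] independently proved eventual log-concavity, together with the higher Turán inequalities.

All these results fix $k$. I know of no earlier bound for the thresholds in terms of $k$. From computations [U, BR], the log-concavity thresholds for $k=2,\dots,6$ are conjectured in [BR] to be
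$$1041,\quad15655,\quad637854,\quad2507860,\quad35577568.\tag{5}$$

### New results

We remove the restriction to fixed $k$ from both (2) and (3)–(4).

**Theorem 1.** (a) For all $k\ge1$ and $n\geq 1$ with $M\ge k$,
$$p(n)=\mathcal M_k(n)\Big(1+\sum_{r=1}^{R-1}\frac{\mathcal Q_r(k)}{(kU)^r}+O_R\big(M^{-R}+e^{-M/k}\big)\Big),$$
with an implied constant independent of $k$. In particular, $p(n)\sim\mathcal M_k(n)$ whenever $n^{1/(k+1)}/k\to\infty$.

(b) If $k\to\infty$, $M/k\to\lambda\in(1,\infty)$ and $M\to\vartheta$ modulo $1$, then $p(n)/\mathcal M_k(n)\to e^{\Psi(\lambda,\vartheta)}$, where
$$\Psi(\lambda,\vartheta)=\lambda\sum_{j\ne0}\Gamma(2\pi ij\lambda)\,\zeta(1+2\pi ij\lambda)\,e(j\vartheta).$$

Every pair $(\lambda,\vartheta)$ occurs in (b), since consecutive $n$ change $M$ by $o(1)$. As $\zeta(1+it)\neq0$, the function $\Psi(\lambda,\cdot)$ is never identically zero. So the condition $n^{1/(k+1)}/k\to\infty$ cannot be weakened to $n^{1/(k+1)}/k\ge\lambda$ for any constant $\lambda$.

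The inequalities set in long before Wright's formula becomes valid.

**Theorem 2.** Fix any one of these four properties: convexity at $n$, log-concavity at $n$, (3), or (4). Let $N_k$ be the least positive integer such that it holds for all $n\ge N_k$. Then
$$\lim_{k\to\infty}N_k^{1/k}=\mu:=(2\cdot3\cdot5\cdot7\cdot9\cdot11)^{1/4}=20790^{1/4}.$$
More precisely:

- (a) $N_k\le C^k$ for all $k\ge1$;
- (b) $N_k\le(\mu+\varepsilon)^k$ for all $\varepsilon>0$ and $k\ge k_0(\varepsilon)$;
- (c) $N_k\ge c\mu^k$ for all $k\ge1$.

Here $c,C>0$ are effectively computable absolute constants.

Part (b) uses the Subspace Theorem, so $k_0(\varepsilon)$ is ineffective. We do not prove the individual values (5). For comparison, dividing them by $\mu^k$ gives about $7.2,\ 9.0,\ 30.7,\ 10.0,\ 11.9$.

Throughout, implied constants are independent of $k$, and $c$ denotes positive absolute constants. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

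## 2. A uniform tail estimate

From now on $M\ge1$ is a parameter. It has the value (1) only in Section 3. Put
$$X=M^k,\qquad\sigma=1/X,\qquad\Phi(s)=\log G(e^{-s}),\qquad\varphi(\theta)=\frac{G(e^{-\sigma}e(\theta))}{G(e^{-\sigma})}.$$
Let $y_m=y_m(\theta)$ be the point of $m^{-k}\mathbb Z$ nearest to $\theta$, taking the smaller one in a tie. Let
$$u_m=|\theta-y_m|=m^{-k}\|m^k\theta\|,\qquad f_m=(1+X^2u_m^2)^{-1/2}.$$
The $m$th factor of $\varphi$ has modulus $\big(1+\sin^2(\pi m^k\theta)/\sinh^2(\sigma m^k/2)\big)^{-1/2}$. Hence, as in [DT],
$$|\varphi(\theta)|\le\prod_{m\le M}f_m.\tag{6}$$
We often use two simple facts. If $y_m\ne y_{m'}$, then $|y_m-y_{m'}|\ge\operatorname{lcm}(m,m')^{-k}$. If $y_m=y_{m'}$ with $m,m'$ coprime, then $y_m\in\mathbb Z$.

**Lemma 3.** Let $A\ge1$ be an integer, $M\ge M_0(A)$, $|\theta|\le\frac12$ and $v=X|\theta|$. Then $|\varphi(\theta)|\le e^{-cMv^2}$ for $v\le\frac12$, and $\varphi(\theta)\ll_A(Mv)^{-A}$ for $v\ge\frac12$.

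*Proof.* If $v\le\frac12$, then $u_m=|\theta|$ for all $m\le M$, and (6) gives the first claim.

If $\frac12\le v\le\sqrt M$, then $u_m=|\theta|$ for $m\le\sqrt M/2$. So $|\varphi|\le e^{-c\sqrt M}$, which suffices.

If $v\ge\sqrt M$ and $|\theta|\le\frac12(3A)^{-k}$, the factors $m\le3A$ give $|\varphi|\le v^{-3A}\le(Mv)^{-A}$.

Finally let $|\theta|>\frac12(3A)^{-k}$. Fix $4A+1$ primes in an interval $(3A,B]$. For these primes the $y_m$ are not integers, so they are distinct. Thus all but at most one satisfy $u_m\ge\frac12B^{-2k}$, and then $f_m\le X^{-1/2}$ if $M\ge4B^4$. So $|\varphi|\le X^{-2A}\le(Mv)^{-A}$. ∎

## 3. Proof of Theorem 1

Define $\Phi^*$ by
$$\Phi(s)=kc_ks^{-1/k}+\tfrac12\log\big(s/(2\pi)^k\big)+h_ks+\Phi^*(s).$$
For fixed $k$ it is known that $\Phi^*(s)=O_k(s^2)$ as $s\to0^+$ [O, Proposition 2.2]. We need a uniform bound.

**Lemma 4.** If $|\arg s|\le\pi/4$ and $Y:=|s|^{-1/k}\ge\max(1,k/2)$, then $\Phi^*(s)\ll e^{-3Y/(2k)}$. Under the hypotheses of Theorem 1(b), $\Phi^*(M^{-k})\to\Psi(\lambda,\vartheta)$.

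*Proof.* We use Abel–Plana summation on a bent contour. Let $\gamma=\pi/(8k)$ and $F(x)=-\log(1-e^{-sx^k})$. This function is holomorphic for $|\arg x|\le\gamma$. It continues to the half-disc $\Re x\ge0$, $0<|x|\le Y$ as $F=L+\rho$, where
$$L(x)=-\log s-k\log x+\tfrac12sx^k,\qquad\rho(x)=-\log\frac{\sinh(sx^k/2)}{sx^k/2}.$$
The function $\rho$ is even, holomorphic and $O(1)$ on $|x|\le Y$, and $\rho(0)=0$.

Put $K_\pm(x)=1/(e(\mp x)-1)$, so that $K_++K_-=-1$. Let $P_\pm$ be the segment from $\frac12$ to $\pm iY$. Let $Q_\pm$ follow the circle $|x|=Y$ from $\pm iY$ to $Ye^{\pm i\gamma}$, and then the ray $\arg x=\pm\gamma$ to infinity. The residue theorem gives
$$\Phi(s)=\sum_{m\ge1}F(m)=\int_{1/2}^\infty F+\sum_\pm\int_{P_\pm\cup Q_\pm}FK_\pm .$$

In $\sum_\pm\int_{P_\pm}\rho K_\pm$, deform the paths to run along the axes through $0$. The vertical parts cancel because $\rho$ is even, leaving $\int_0^{1/2}\rho=\int_0^{1/2}(F-L)$.

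In $\int_{P_\pm}LK_\pm$, extend the paths to $\pm i\infty$. This costs $O(ke^{-2\pi Y})$, since $L(\pm it)\ll ke^{2(t-Y)}$ for $t\ge Y$.

As $\int_0^\infty F=kc_ks^{-1/k}$, we obtain constants $A_k,B_k,C_k$, independent of $s$, such that
$$\Phi^*(s)=A_k+B_k\log s+C_ks+\sum_\pm\int_{Q_\pm}FK_\pm+O(ke^{-2\pi Y}).\tag{7}$$

On $Q_\pm$ we have $|\Im x|\ge Y/(4k)\ge\frac18$, so $K_\pm\ll e^{-2\pi|\Im x|}$. On the arcs $x=Ye^{\pm i\psi}$ we have $F\ll k\psi$ and $K_\pm\ll e^{-4Y\psi}$. On the rays, $F\ll\exp(-\frac13(|x|/Y)^k)$. The integrals in (7) are therefore
$$\ll(1+Y/k)e^{-\pi Y/(2k)}\ll e^{-3Y/(2k)}.$$
Letting $s\to0^+$ with $k$ fixed shows that $A_k=B_k=C_k=0$. This proves the first claim.

For the second, take $s=M^{-k}$, substitute $x=Me^{u/k}$ on $Q_+$, and use $K_+(x)=\sum_{j\ge1}e(jx)$. For fixed $u$ we have $x=M+\lambda u+o(1)$. The bounds above justify dominated convergence, so
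$$\int_{Q_+}FK_+\to\lambda\sum_{j\ge1}e(j\vartheta)J(2\pi ij\lambda),\qquad J(w)=\int_{\mathcal L}f(u)e^{wu}\,du.$$
Here $f$ is the continuation of $-\log(1-e^{-e^u})$, and $\mathcal L$ runs from $i\infty$ to $i\pi/8$ and then to $i\pi/8+\infty$.

Since $f(u)=-u+O(1)$ for $\Re u\le0$, the function $J$ is holomorphic for $\Im w>0$. If also $\Re w>0$, we may move $\mathcal L$ to the real line, which gives $J(w)=\Gamma(w)\zeta(1+w)$. This identity therefore holds for all $\Im w>0$. The path $Q_-$ contributes the complex conjugate. ∎

*Proof of Theorem 1.* Take $M$ as in (1), so that $(n+h_k)\sigma=U\asymp M$. Only finitely many pairs $(k,n)$ satisfy $k\le M\le M_0$, so we may assume that $M$ is large in terms of $R$. With $s=\sigma(1+it)$, Cauchy's formula reads
$$p(n)=\frac\sigma{2\pi}\int_{|t|\le\pi X}e^{\Phi(s)+ns}\,dt.$$
Lemma 4 gives $\Phi^*(s)\ll e^{-M/k}$ on the disc $|s-\sigma|\le\sigma/2$. By Cauchy's estimate, $\Phi^*(s)-\Phi^*(\sigma)\ll|t|e^{-M/k}$ for $|t|\le\frac14$. Bounding the range $|t|>\frac14$ by Lemma 3, we find
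$$\frac{p(n)e^{-\Phi^*(\sigma)}}{\mathcal M_k(n)}=\sqrt{\frac{(1+1/k)U}{2\pi}}\int_{-1/4}^{1/4}(1+it)^{1/2}e^{Ug(it)}\big(1+O(|t|e^{-M/k})\big)dt+O_R(M^{-R}),$$
where $g(z)=k((1+z)^{-1/k}-1)+z=\frac12(1+\frac1k)z^2+\cdots$. The Taylor coefficients of $g$ are real and at most $1$ in modulus. Hence $\Re g(it)\le-t^2/3$ for $|t|\le\frac14$.

Put $\xi=U^{-1/2}$ and $t=\xi y$. For $|\xi y|\le\frac14$, the $j$th $\xi$-derivative of $(1+i\xi y)^{1/2}\exp(\xi^{-2}g(i\xi y))$ is $\ll_j(1+|y|)^{3j}e^{-y^2/3}$, uniformly in $k$. Expand in $\xi$ with remainder of order $2R$ and integrate. The odd terms vanish, so
$$\frac{p(n)}{\mathcal M_k(n)}=e^{\Phi^*(\sigma)}\Big(1+\sum_{r=1}^{R-1}\frac{\kappa_r(k)}{U^r}+O_R\big(M^{-R}+M^{-1/2}e^{-M/k}\big)\Big),$$
with $\kappa_r(k)\ll_r1$. Comparison with (2) for fixed $k$ gives $\kappa_r(k)=\mathcal Q_r(k)/k^r$. Both parts now follow from Lemma 4. ∎

## 4. Proof of Theorem 2(a)

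Choose $\sigma=M^{-k}$ so that $-\Phi'(\sigma)=n$. With $x_m=(m/M)^k$ and $j=1,2,3$,
$$(-1)^j\Phi^{(j)}(\sigma)=X^j\sum_{m\ge1}\sum_{l\ge1}l^{j-1}x_m^je^{-lx_m}.$$
The inner sum is $\ll e^{-x_m/2}$, and it is $\gg1$ when $m\le M$. Also
$$\sum_me^{-x_m/2}\le\int_0^\infty e^{-(t/M)^k/2}dt\le2M.$$
So $n\ll M^{k+1}$. Thus $n\ge C^k$, with $C$ large, forces $M$ to exceed any prescribed absolute constant. We then have
$$n\asymp MX,\qquad V:=\Phi''(\sigma)\asymp MX^2,\qquad|\Phi'''(\sigma+it)|\le|\Phi'''(\sigma)|\ll MX^3.$$

Hence $\chi(\theta):=\varphi(\theta)e(-n\theta)=\exp(-2\pi^2V\theta^2+O(Mv^3))$, where $v=X|\theta|$. By Lemma 3 and the inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, we get $\chi(\theta)-e^{-2\pi^2V\theta^2}\ll Mv^3e^{-cMv^2}$ for $v\le\frac12$. Using Lemma 3 again for $v\ge\frac12$,
$$\int_{-1/2}^{1/2}|\theta|^j\big|\chi(\theta)-e^{-2\pi^2V\theta^2}\big|\,d\theta\ll M^{-1/2}V^{-(j+1)/2}\qquad(j=0,1,2).\tag{8}$$

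The numbers $p(n+j)e^{-\sigma j}$ are proportional to $\int_{-1/2}^{1/2}\chi(\theta)e(-j\theta)\,d\theta$. Write $e(\mp\theta)=1-2\sin^2\pi\theta\mp i\sin2\pi\theta$ and apply (8). This gives
$$\frac{p(n\pm1)}{p(n)}=e^{\pm\sigma}(1-\kappa\pm\eta),\qquad\kappa=\frac{1+O(M^{-1/2})}{2V},\qquad\eta\ll(MV)^{-1/2}.$$
Consequently
$$\frac{p(n+1)+p(n-1)}{p(n)}=2+\sigma^2\big(1+O(M^{-1})\big),\qquad\frac{p(n+1)p(n-1)}{p(n)^2}=1-\frac{1+O(M^{-1/2})}V.$$
Since $n^2\sigma^2\asymp M^2$ and $n^2/V\asymp M$, both (3) and (4) hold once $M$ exceeds an effective absolute constant. They imply convexity and log-concavity. ∎

## 5. Minor arcs when $M$ is bounded

We use two theorems from Diophantine approximation. Let $S$ be a finite set of primes, let $\delta>0$, and write $|\mathbf x|=\max|x_i|$.

**Subspace Theorem** (Schmidt, Schlickewei; see [B, §2.2]). For each $\ell\in S\cup\{\infty\}$, let $L_{1,\ell},\dots,L_{d,\ell}$ be linearly independent rational linear forms in $d\ge2$ variables. The nonzero $\mathbf x\in\mathbb Z^d$ with $\prod_\ell\prod_i|L_{i,\ell}(\mathbf x)|_\ell\le|\mathbf x|^{-\delta}$ lie in finitely many proper subspaces of $\mathbb Q^d$.

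**Evertse's theorem** [E, Corollary 1]. Let $[x]=|x|\prod_{\ell\in S}|x|_\ell$ be the part of $x$ prime to $S$. For each $d\ge2$, only finitely many $\mathbf x\in\mathbb Z^d$ have $\gcd(x_1,\dots,x_d)=1$, $\sum x_i=0$, no vanishing nonempty proper subsum, and $\prod[x_i]\le|\mathbf x|^{1-\delta}$.

For a finite nonempty set $T$ of prime powers greater than $1$, define
$$\Pi_T(\theta)=\max_{m_0\in T}\ m_0^k\prod_{m\in T\setminus\{m_0\}}\|m^k\theta\|.$$
Call $\theta$ *$T$-separated* if the points $y_m(\theta)$, $m\in T$, are distinct.

**Lemma 5.** If $k\ge k_0(T,\varepsilon)$, then $\Pi_T(\theta)\ge e^{-\varepsilon k}$ for every $T$-separated $\theta$.

*Proof.* We use induction on $|T|$. The case $|T|=1$ is trivial. For $T=\{m,m'\}$ we have $\Pi_T=(mm')^k\max(u_m,u_{m'})\ge\frac12$.

Let $|T|\ge3$, and suppose there is a sequence of counterexamples with $k\to\infty$. Since $\Pi_T\ge\|m^k\theta\|\,\Pi_{T\setminus\{m\}}$, the induction hypothesis with $\varepsilon/2$ gives
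$$\|m^k\theta\|\to0\qquad(m\in T).\tag{9}$$
Pass to a subsequence on which one fixed index $m_0$ minimises $u_m$. Let $Q=\prod_{m\in T}m$, let $S$ be the set of primes dividing $Q$, and put $\mathbf z=(y_m-y_{m_0})_{m\ne m_0}\ne0$.

At $\infty$, take the coordinate forms. They satisfy $|z_m|\le2u_m$. At $\ell\in S$, choose $m_\ell\in T$ of least $\ell$-adic valuation and take the forms $y_m-y_{m_\ell}$ for $m\ne m_\ell$. These are independent linear forms in $\mathbf z$, and $|y_m-y_{m_\ell}|_\ell\le|m|_\ell^{-k}$. The product of all these absolute values is at most
$$Q^k\prod_{m\ne m_0}2u_m\le2^{|T|}\Pi_T<2^{|T|}e^{-\varepsilon k}.$$

By the product formula, the product is unchanged when $\mathbf z$ is replaced by the integer vector $Q^k\mathbf z$, whose norm is at most $Q^k$. So the Subspace Theorem applies. On a subsequence there are fixed integers $b_m$, not all zero, with
$$\sum_{m\in T}b_my_m=0,\qquad\sum_{m\in T}b_m=0.$$
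Let $T_0=\{m:b_m\ne0\}$, so $|T_0|\ge2$. For each prime $\ell$, the sum of $b_my_m$ over the powers $m$ of $\ell$ is an integer. Indeed, its denominator is a power of $\ell$, and by the relation it is also prime to $\ell$.

Suppose $T_0$ contains at least two powers of one prime, and let $m>m'$ be the two largest. Then $b_m(y_m-y_{m'})$ is a nonzero element of $m'^{-k}\mathbb Z$. Hence
$$1\le|b_m|\,m'^k(u_m+u_{m'})\le|b_m|\big(\|m^k\theta\|+\|m'^k\theta\|\big),$$
contradicting (9).

Otherwise $b_my_m\in\mathbb Z$ for every $m\in T_0$. Two distinct $m,m'\in T_0$ then give $|y_m-y_{m'}|\ge1/|b_mb_{m'}|$. This is impossible, since $u_m+u_{m'}\to0$. ∎

**Lemma 6.** Let $\mathcal A$ be a finite nonempty set of prime powers greater than $1$, let $C>1$, and let $k\ge k_0(\mathcal A,C,\varepsilon)$. Suppose that $\delta_m\ge C^{-k}$ for $m\in\mathcal A$, and that
$$\mathcal B=\{\theta\in[-\tfrac12,\tfrac12]:\|m^k\theta\|\le\delta_m\text{ for all }m\in\mathcal A\}$$
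contains an $\mathcal A$-separated point $\theta_0$. Then $\operatorname{meas}\mathcal B\le e^{\varepsilon k}\prod_{m\in\mathcal A}\delta_m$.

*Proof.* Put $\eta=\varepsilon/(3|\mathcal A|)$. We claim that for large $k$ there is no nonzero integer solution of
$$\sum_{m\in\mathcal A}b_mm^k=0,\qquad|b_m|\le e^{-2\eta k}/\delta_m.\tag{10}$$
Given one, let $T$ index a minimal nonempty vanishing subsum of nonzero terms. Then $|T|\ge2$.

Suppose first that $T$ consists of powers of one prime, and let $m<m'$ be the two smallest. Then $(m'/m)^k$ divides $b_m$. At $\theta_0$ we have $u_m\ge|y_m-y_{m'}|-u_{m'}\ge\frac12m'^{-k}$. So $|b_m|\delta_m\ge\frac12$, contradicting (10).

Otherwise no prime divides every element of $T$. Let $S$ be the set of primes dividing elements of $\mathcal A$, and put
$$g=\gcd_{m\in T}(b_mm^k),\qquad x_m=b_mm^k/g,\qquad g_m=g/\gcd(g,m^k).$$
Then $g_m\mid b_m$ and $[x_m]\le|b_m|/g_m$. Also $g\mid\prod_{m\in T}g_m$, because each prime fails to divide some $m\in T$. Let $m_0$ attain the maximum in $\Pi_T(\theta_0)$. By (10) and Lemma 5,
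$$\prod_{m\in T}[x_m]\le\frac1g\prod_{m\in T}|b_m|=\frac{|x_{m_0}|}{m_0^k}\prod_{m\in T\setminus\{m_0\}}|b_m|\le\frac{e^{-2\eta k}|\mathbf x|}{\Pi_T(\theta_0)}\le e^{-\eta k}|\mathbf x|.$$
Since $|\mathbf x|\le(C\max\mathcal A)^k$, the right side is at most $|\mathbf x|^{1-\delta}$ for a fixed $\delta>0$. Evertse's theorem now bounds $|\mathbf x|$ independently of $k$. But the last display also gives $|\mathbf x|\ge e^{\eta k}$. This proves the claim.

Let $L_m=\lceil e^{-2\eta k}/\delta_m\rceil$. The Fejér kernel $F_L(x)=\sum_{|b|<L}(1-|b|/L)e(bx)$ is nonnegative, and it is at least $L/3$ when $\|x\|\le1/(2L)$. On $\mathcal B$ we have $\|m^k\theta\|\le1/(2L_m)$ for large $k$; this is trivial if $L_m=1$. By the claim,
$$\operatorname{meas}\mathcal B\cdot\prod_m\frac{L_m}3\le\int_0^1\prod_mF_{L_m}(m^k\theta)\,d\theta=1.$$
The lemma follows. ∎

**Proposition 7.** For $11\le M\le C$ and $k\ge k_0(C,\varepsilon)$,
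$$X^3\int_{\frac12 6^{-k}\le|\theta|\le\frac12}\theta^2|\varphi(\theta)|\,d\theta\ll_Ck^2\Big(\frac6M\Big)^k+k^6e^{\varepsilon k}\Big(\frac\mu M\Big)^{4k}.$$

*Proof.* If $|\theta|\le\frac123^{-k}$, then $u_1=u_2=u_3=|\theta|$, so (6) gives $X^3\theta^2|\varphi|\le f_6/|\theta|$. The interval of length $6^{-k}$ centred at $j6^{-k}$ contributes $\ll(6^k/|j|)X^{-1}\log X$. Summing over $1\le|j|\le2^k$ gives the first term.

Now let $|\theta|>\frac123^{-k}$. Then $y_m\notin\mathbb Z$ for $m\ge3$, so $y_m\ne y_{m'}$ for all coprime $m,m'\ge2$. We cannot have both $y_2=y_8$ and $y_3=y_9$, since that would give
$$6^{-k}\le|y_2-y_3|\le\tfrac12(8^{-k}+9^{-k}).$$
Hence $\theta$ is $\mathcal A$-separated for at least one of
$$\mathcal A=\{2,3,5,7,9,11\},\qquad\mathcal A=\{2,3,5,7,8,11\}.$$
In both cases $\prod_{m\in\mathcal A}m\le20790=\mu^4$.

Fix $\mathcal A$. Classify the $\mathcal A$-separated points by the least integers $j_m\ge0$ with $Xu_m\le2^{j_m}$, for $m\in\mathcal A$. There are $O_C(k^6)$ classes, and on each one $f_m\le2^{1-j_m}$. By Lemma 6, a nonempty class has measure at most $e^{\varepsilon k}\prod_{m\in\mathcal A}(2^{j_m}m^k/X)$.

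So the integral of $\prod_{m\in\mathcal A}f_m$ over the $\mathcal A$-separated points is $\ll_Ck^6e^{\varepsilon k}\mu^{4k}X^{-6}$. Since $\theta^2f_1\le1/X$, inequality (6) gives the second term. ∎

## 6. Proof of Theorem 2(b)

For bounded $M$, the limiting shape of $p$ is a spline. For $0<\tau\le\infty$ put
$$H_d(x)=\frac1{d!}\sum_{j\ge0}(x-j\tau)_+^d,$$
keeping only the term $j=0$ when $\tau=\infty$. For $d\ge2$ we have $H_d'=H_{d-1}$ and $xH_{d-1}(x)\ge dH_d(x)$.

**Lemma 8.** For $d\ge3$ and $x>0$, we have $(d+1)H_dH_{d-2}\le dH_{d-1}^2$.

*Proof.* The positive numbers $x-j\tau$ are symmetric about their mean $a$. Let $v$ be their variance. Their first three moments are then $a$, $a^2+v$ and $a^3+3av$. So the case $d=3$ follows from
$$9(a^2+v)^2-8a(a^3+3av)=(a^2-3v)^2\ge0.$$
The inequality for $d$ says that $g=H_d^{1/(d+1)}$ is concave on $(0,\infty)$. Bounding $g$ by its tangent at $x$ gives
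$$H_{d+1}(x)\le\int_{-\infty}^x\big(g(x)+g'(x)(t-x)\big)_+^{d+1}dt=\frac{d+1}{d+2}\,\frac{H_d(x)^2}{H_{d-1}(x)}.$$
This is the inequality for $d+1$. ∎

Suppose (b) is false. By (a), there is a sequence $k\to\infty$, with integers $n$ satisfying $\mu+\varepsilon/2\le n^{1/k}\le C$, at which (3) or (4) fails. Take $X=n$.

Pass to a subsequence on which each $m^k/n$ converges in $[0,\infty]$. Let $r$ be the least $m$ with a nonzero limit, and call that limit $\tau$. Since $\mu>12$, we have $r\ge13$. Put $d=r-2$ and $z=1-it$. As $\sum_{m>r}e^{-m^k/n}\to0$, for each fixed $t$ we have
$$\varphi\Big(\frac t{2\pi n}\Big)=\prod_m\frac{1-e^{-m^k/n}}{1-e^{-zm^k/n}}\longrightarrow\frac{1-e^{-\tau}}{z^{d+1}(1-e^{-\tau z})}.$$
The limit is $1-e^{-\tau}$ times the Laplace transform of $H_d$.

Let
$$D_0=p(n),\qquad D_1=\tfrac12\big(p(n+1)-p(n-1)\big),\qquad D_2=p(n+1)-2p(n)+p(n-1).$$
Cauchy's formula gives
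$$\frac{n^{j+1}D_j}{G(e^{-1/n})}=\frac1{2\pi}\int_{|t|\le\pi n}\varphi\Big(\frac t{2\pi n}\Big)e^zw_j(z)\,dt,$$
where $w_0=1$, $w_1=n\sinh(z/n)$ and $w_2=4n^2\sinh^2(z/2n)$. Note that $w_j\ll|z|^j$ and $w_j\to z^j$.

The range $|t|\ge\pi n6^{-k}$ contributes $o(1)$, by Proposition 7 with a sufficiently small $\varepsilon$. On the remaining range, the factors $m\le6$ in (6) bound the integrand by $O((1+|t|)^{-4})$. Dominated convergence and Laplace inversion now give
$$n^jD_j/D_0\to H_{d-j}(1)/H_d(1)\qquad(j=1,2).$$
Therefore
$$\lim n^2D_2/D_0\ge d(d-1)>2.$$
Since $p(n+1)p(n-1)=(D_0+D_2/2)^2-D_1^2$, Lemma 8 also gives
$$\lim n^2\Big(1-\frac{p(n+1)p(n-1)}{p(n)^2}\Big)=\frac{H_{d-1}(1)^2-H_d(1)H_{d-2}(1)}{H_d(1)^2}\ge\frac{d^2}{d+1}>1.$$
So (3) and (4) both hold far along the subsequence, a contradiction. ∎

## 7. Proof of Theorem 2(c)

We detect an oscillation of $p$ at a well-chosen $2^k$th root of unity.

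**Lemma 9.** Let $q\ge2$, and let $s,t$ be coprime to $q$. There is $\alpha\in q^{-1}\mathbb Z\setminus\mathbb Z$ with $\|s\alpha\|\,\|t\alpha\|\le4\|\alpha\|/q$.

*Proof.* Choose $\bar s$ and $0<r<q$ with $s\bar s\equiv1$ and $r\equiv t\bar s\pmod q$. Write $r/q=[0;a_1,\dots,a_l]$, with convergent denominators $q_{-1}=0,\ q_0=1,\dots,q_l=q$. Let $\beta_i\in(-\frac12,\frac12]$ be congruent to $q_i\bar s/q$ modulo $1$. For $0\le i<l$,
$$\|s\beta_i\|\,\|t\beta_i\|\le\frac{q_i}q\cdot\frac1{q_{i+1}}\le\frac1{qa_{i+1}}.$$
So it suffices to find such an $i$ with $a_{i+1}|\beta_i|\ge\frac14$. If there were none, each congruence $\beta_{i+1}\equiv a_{i+1}\beta_i+\beta_{i-1}\pmod1$ would be an equality. Then $\beta_l=q\beta_0\ne0$, whereas $\beta_l=0$. ∎

It suffices to prove (c) for convexity and log-concavity, and for $k$ above an effective absolute constant. Put $X=\max(12^k,N_k)$. We show that $X\gg\mu^k$. This gives (c), because $12<\mu$. We may assume $X\le\mu^k$, so that $6X<13^k$.

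The number of partitions of $n$ into $1,2^k,\dots,r^k$ is the number of lattice points in the simplex $x_m\ge0$, $\sum_{m=2}^rx_mm^k\le n$. Comparing with volumes, it is
$$\asymp_rn^{r-1}/(r!)^k\qquad(n\ge r^k).\tag{11}$$
In particular $p(n)\asymp P:=X^{11}/(12!)^k$ for $X\le n\le6X$.

Write $\nabla_hf(n)=f(n)-f(n-h)$ and $a=\nabla_1^2p$. Note that $\nabla_1p\ge0$.

**Step 1.** We show that either property forces
$$\Sigma:=\sum_{2X<n\le5X}|a(n)|\ll P/X.\tag{12}$$
If $p$ is convex from $X$ on, then $a(n)\ge0$ in this range, and $\Sigma\le\nabla_1p(5X)\le p(6X)/X$.

If $p$ is log-concave from $X$ on, then $\varrho(n)=p(n)/p(n-1)\ge1$ is nonincreasing there. For $n\ge2X$ we get $\varrho(n)^X\le p(2X)/p(X)\ll1$, so $\varrho(n)=1+O(1/X)$. Hence, for $2X<n\le5X$,
$$a(n)\le p(n-1)\big(\varrho(n-1)-2+\varrho(n-1)^{-1}\big)\ll P/X^2.$$
Also $\sum_{2X<n\le5X}a(n)=\nabla_1p(5X)-\nabla_1p(2X)\ll P/X$. Since $|a|=2a_+-a$, (12) follows.

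**Step 2.** We bound $\Sigma$ from below. Take $\alpha$ from Lemma 9 with $q=2^k$, $s=3^k$ and $t=5^k$. Each of $\|\alpha\|$, $\|3^k\alpha\|$, $\|5^k\alpha\|$ is at least $2^{-k}$. Fix a smooth function $w\ge0$, supported in $[3,4]$ and not identically zero. Put
$$g(n)=w(n/X)e(\alpha n),\qquad b=\nabla_{3^k}\nabla_{5^k}\nabla_{7^k}\nabla_{9^k}\nabla_{11^k}a,\qquad I=\sum_nb(n)g(n).$$

The generating function shows that $b(n)=\nabla_1E(n)$ for $n<13^k$, where $E(n)$ counts partitions of $n$ into $2^k,4^k,6^k,8^k,10^k,12^k$. The function $E$ is supported on multiples of $2^k$, where $e(\alpha n)=1$. For such $n\in[2X,5X]$, (11) gives $E(n)\asymp(X/2^k)^5/(6!)^k$. Summation by parts yields
$$I=\sum_{2X<n\le5X}E(n)\Big((1-e(\alpha))w(n/X)+O(1/X)\Big).$$
As $X\|\alpha\|\ge6^k$, the error term is negligible, and
$$|I|\gg\|\alpha\|\,\frac{X^6}{(2^6\,6!)^k}.\tag{13}$$

On the other hand, move the five difference operators from $a$ onto $g$. The resulting function is supported in $(2X,5X]$ for large $k$. Estimating three of the differences trivially, it is
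$$\ll\big(\|3^k\alpha\|+3^k/X\big)\big(\|5^k\alpha\|+5^k/X\big)\ll\|3^k\alpha\|\,\|5^k\alpha\|\ll2^{-k}\|\alpha\|.$$
Here we used $5^k/X\le2^{-k}$ and Lemma 9. Thus $I\ll2^{-k}\|\alpha\|\Sigma$.

Combining this with (12) and (13) gives
$$\frac{2^kX^6}{(2^6\,6!)^k}\ll\Sigma\ll\frac{X^{10}}{(12!)^k}.$$
Since $2\cdot12!/(2^6\,6!)=20790$, we obtain $X^4\gg20790^k$, with an effective constant. This proves (c) and completes the proof of Theorem 2. ∎

## References

[B] Yu. Bilu, *The many faces of the Subspace Theorem*, Séminaire Bourbaki, exposé 967; arXiv:0907.2098.

[BPR] B. Benfield, M. Paul and A. Roy, *Turán inequalities for k-th power partition functions*, J. Math. Anal. Appl. (2024).

[BR] B. Benfield and A. Roy, *Log-concavity and the multiplicative properties of restricted partition functions*, arXiv:2404.03153.

[DT] G. Debruyne and G. Tenenbaum, *The saddle-point method for general partition functions*, arXiv:2004.05227.

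[E] J.-H. Evertse, *On sums of S-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.

[G] A. Gafni, *Power partitions*, J. Number Theory 163 (2016), 19–42.

[H] *Power partitions and Hayman functions*, arXiv:2602.18575.

[O] C. O'Sullivan, *Detailed asymptotic expansions for partitions into powers*, arXiv:2205.13468.

[TWL] G. Tenenbaum, J. Wu and Y.-L. Li, *Power partitions and saddle-point method*, arXiv:1901.02234.

[U] M. Ulas, *Some observations and speculations on partitions into d-th powers*, arXiv:2102.05355.

[V] R. C. Vaughan, *Squares: additive questions and partitions*, Int. J. Number Theory 11 (2015).

[W] E. M. Wright, *Asymptotic partition formulae III. Partitions into k-th powers*, Acta Math. 63 (1934), 143–191.
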